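\documentclass{svjour3}
\smartqed
\usepackage{amsmath}
\journalname{General Relativity and Gravitation}

\begin{document}

\title{Regular charged perfect fluid stars with a quadratic equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Exact models of charged stars with the equation of state
$p=\gamma\rho^2+\alpha\rho-\beta$ have relied on unequal radial and
tangential pressures. We remove the anisotropy. Two classes of elementary
solutions of the Einstein-Maxwell system are found for a perfect fluid with
$\gamma\neq0$. Each class has two free parameters. The stars have an analytic
centre, a finite radius, decreasing density and pressure, and a subluminal
sound speed. We also determine all isotropic solutions with rational $E^2$
for a large set of gravitational potentials, which contains those commonly
used with this equation of state. There are seven families, and the acceptable
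stars among them are exactly those of our first class. Every star of the first
class is proved to be radially stable. The second class attains every
compactness $0<M/R<1$, and contains a radially stable star for each
$M/R\leq0.538$.
\end{abstract}

\section{Introduction}\label{intro}

A relativistic star is most simply described as a perfect fluid with a
barotropic equation of state. Exact solutions of this kind are scarce, because
isotropy and the equation of state must hold together. Ivanov \cite{ivanov}
showed that for a charged perfect fluid a linear equation of state leads to a
linear differential equation, and observed that a polytropic one leads to
nonintegrable equations. Isotropic charged quark stars with a linear equation
of state were found by Mak and Harko \cite{mak} and by Komathiraj and Maharaj
\cite{koma}. Some classical neutral solutions do obey nonlinear relations. The
density is quadratic in the pressure in Tolman's fourth solution
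\cite{tolman}, and $(\rho+5p)^2$ is proportional to $p$ in Buchdahl's gaseous
sphere \cite{buchdahl}. In neither is the pressure a quadratic function of
the density.

Charged models with $p_r=\gamma\rho^2+\alpha\rho-\beta$ were obtained by Feroze
and Siddiqui \cite{fs}. Maharaj and Mafa Takisa \cite{mmt} generalised them
and found a subclass with finite central charge density, a requirement
stressed by Varela et al.~\cite{varela}. Further charged or neutral models
with a quadratic equation of state are due to Sharma and Ratanpal \cite{sr},
Feroze and Siddiqui \cite{fs2}, Ngubelanga et al.~\cite{ngu}, Thirukkanesh et
al.~\cite{thiru} and Christopher et al.~\cite{chris}, among others. These
models are anisotropic. The equation of state governs only the radial
pressure, and the tangential pressure is read off from the remaining field
equation. Their pulsations are therefore undetermined until a law for the
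tangential stress is added. The same difficulty arises in the recent work of
Santana et al.~\cite{santana}, who prove the acceptability of a charged
anisotropic family with a linear equation of state and leave its stability
open.

For a charged perfect fluid the pulsation equation is known
\cite{bm,bgm}. Such spheres can approach their own horizon. Lemos and Zanchin
\cite{lz} showed this for the exact solutions of Guilfoyle \cite{guil}, which
are defined by a relation between the gravitational and electric potentials.
The stability of highly compact charged spheres has been studied numerically
by de Felice et al.~\cite{felice}, Anninos and Rothman \cite{ar}, and Masa et
al.~\cite{masa}.

Our purpose is to solve the Einstein-Maxwell system with a quadratic equation
of state and no anisotropy. To our knowledge the models below are the first
exact, regular and bounded charged perfect fluid spheres of this type with
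$\gamma\neq0$. In Sect.~\ref{field} we put the field equations in a suitable
form. In Sect.~\ref{new} we give two classes of solutions. In
Sect.~\ref{known} we find all isotropic solutions for a set of potentials
containing that of \cite{fs,mmt}, and show that our first class is the only
acceptable one. In Sect.~\ref{phys} we prove acceptability, match to the
exterior, and study radial stability, a question which was left open for the
models of \cite{mmt}.

\section{Field equations}\label{field}

We write the interior metric as
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2
\end{equation}
and use the units of \cite{mmt}, in which $8\pi G=c=1$. The variables of
Durgapal and Bannerji \cite{db} are $x=Cr^2$, $Z=e^{-2\lambda}$ and
$A^2y^2=e^{2\nu}$. We set $C=1$. A general $C>0$ is restored by multiplying
the density, the pressures, $E^2$ and $\beta$ by $C$, and dividing $\gamma$ by
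$C$. Dots and primes denote derivatives with respect to $x$ and $r$. With
\begin{equation}
V=1+r\nu'=1+2x\frac{\dot y}{y},\qquad F=ZV^2-1,
\end{equation}
the Einstein-Maxwell equations are
\begin{eqnarray}
\rho+\tfrac12E^2&=&\frac{1-Z}{x}-2\dot Z,\label{e1}\\
p_r-\tfrac12E^2&=&\frac{Z(2V-1)-1}{x},\label{e2}\\
p_t+\tfrac12E^2&=&2Z\dot V+V\dot Z+\frac{Z(V-1)^2}{x},\label{e3}\\
\sigma&=&\frac{\sqrt Z}{r^2}\,(r^2E)'.\label{e4}
\end{eqnarray}
Here $E$ is the electric field and $\sigma$ the proper charge density. The
equation of state is
\begin{equation}
p_r=\gamma\rho^2+\alpha\rho-\beta,\qquad\gamma\neq0.\label{eos}
\end{equation}

Let $w=\rho+p_r$. The electric field cancels from the sums
\begin{eqnarray}
w&=&\frac{2Z(V-1)}{x}-2\dot Z,\label{w}\\
p_r+p_t&=&2Z\dot V+V\dot Z+\frac Fx=\frac{\dot F}{V}+\frac Fx .\label{p}
\end{eqnarray}
Eliminating $V$ between them gives the anisotropy $\Delta=p_t-p_r$ as
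\begin{equation}
\Delta=\left[2x\ddot Z+5\dot Z+\frac{Z-1}{x}\right]
+\left[x\dot w+\frac{xw\dot Z}{2Z}\right]+\frac{xw^2}{4Z}+2\rho .
\label{delta}
\end{equation}
For $\Delta=0$, equivalent forms of (\ref{p}) and (\ref{delta}) appear in
\cite{ivanov}.

For a perfect fluid we put $p_r=p_t=p$. Given $Z$ and $y$, we obtain $w$ from
(\ref{w}), $p$ from (\ref{p}), $\rho=w-p$, and $E^2$ from (\ref{e1}). Then
(\ref{e1})--(\ref{e3}) all hold. The problem is to satisfy (\ref{eos}) as
well. In the spirit of \cite{dl,ivanov}, we call a perfect fluid solution on
$0\leq r\leq R<\infty$ \emph{acceptable} if
\begin{itemize}
\item[(a)] $Z,y,\rho,p,E^2,\sigma$ are smooth functions of $x$, with $Z>0$,
$y>0$, $E^2\geq0$, $Z(0)=1$ and $E(0)=0$;
\item[(b)] $0<p<\rho$ for $r<R$, and $p=0$ at $r=R$;
\item[(c)] $\dot\rho<0$, and $v^2=dp/d\rho$ satisfies $0<v^2<1$.
\end{itemize}
The weak, strong and dominant energy conditions then hold. Subscripts $c$ and
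$R$ denote values at the centre and at the surface.

\section{New solutions}\label{new}

We seek potentials for which $w$ and $p$ are quadratic polynomials in some
variable $s$, with the same leading coefficient. Then $\rho=w-p$ is linear in
$s$, and (\ref{eos}) follows on eliminating $s$.

\subsection{Class I}

Take
\begin{equation}
y^2=(1+x)^3,\qquad Z=\frac{1+(2-k)x+(1+2k)x^2}{1+x},\qquad s=\frac{x}{1+x},
\label{I}
\end{equation}
where $k$ is a constant. The potential $y$ is that of Heintzmann
\cite{heintz}, which has been combined with other electric fields before
\cite{pant}. We have
\[
\dot s=(1-s)^2,\quad V=1+3s,\quad Z=\frac{1-ks+3ks^2}{1-s},\quad
\dot Z=1-k+6ks-3ks^2 ,
\]
and $(1-Z)/x=k-1-3ks$. The right sides of (\ref{e1})--(\ref{e3}) are
therefore, in order,
\[
3k-3-15ks+6ks^2,\quad 7-k-3ks+18ks^2,\quad 7-k+(6-3k)s+30ks^2 .
\]
Hence the field equations hold with $p_r=p_t=p$ and
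\begin{eqnarray}
\rho&=&3(k-1)-3(5k+1)s,\label{Irho}\\
p&=&7-k-3(k-1)s+24ks^2,\label{Ip}\\
E^2&=&6s(1+2ks).\label{IE}
\end{eqnarray}
Eliminating $s$ gives (\ref{eos}) with
\begin{eqnarray}
&&\gamma=\frac{8k}{3(5k+1)^2},\qquad
\alpha=-\frac{(k-1)(11k-1)}{(5k+1)^2},\nonumber\\
&&\beta=k-7-\frac{3(k-1)^2(3k-1)}{(5k+1)^2}.
\end{eqnarray}
Class I consists of these solutions with
\begin{equation}
k_*<k<7,\qquad k_*=\frac{115+8\sqrt{205}}{35}\approx6.558 .\label{Irange}
\end{equation}

\subsection{Class II}

The second class is simplest in a coordinate $z$ with $r=z(1-z^2)$ and
$z^2<\frac13$. For a constant $N$ put
\[
\delta=N^{-2},\qquad m=1-\delta,\qquad g=N-5,
\]
and take the line element
\begin{equation}
ds^2=-\frac{A^2dt^2}{(1-z^2)^{N-2}}+\frac{dz^2}{1-mz^2}
+z^2(1-z^2)^2d\Omega^2 .\label{II}
\end{equation}
Let $\zeta=z^2$, and in this class let $s=\zeta/(1-\zeta)$, so that
$0\leq s<\frac12$. Then
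\begin{eqnarray}
&&x=\zeta(1-\zeta)^2,\qquad y^2=(1-\zeta)^{2-N},\qquad
Z=(1-3\zeta)^2(1-m\zeta),\nonumber\\
&&V=\frac{1+g\zeta}{1-3\zeta},\qquad F=(1-m\zeta)(1+g\zeta)^2-1 .
\end{eqnarray}
Using $dx/d\zeta=(1-\zeta)(1-3\zeta)$ we find
\begin{eqnarray}
w&=&2\left[(N-2)(1-2s)(1+\delta s)+6(1+\delta s)+m(1-2s)\right],\\
\dot F/V&=&(2g-m)(1+s)-3gms,\label{Fdot}\\
F/x&=&(2g-m)(1+s)^2+(g^2-2gm)s(1+s)-mg^2s^2,\\
\rho+\tfrac12E^2&=&21-3\delta-(1-4\delta)s(5-s).
\end{eqnarray}
The coefficient of $s^2$ is $-4(N-2)\delta$ in $w$, and by (\ref{p}) it is
$\frac12[(N-4)^2\delta-1]$ in $p$. These are equal because $N^2\delta=1$. We
obtain the perfect fluid solution
\begin{eqnarray}
\rho&=&\rho_c-\rho_1s,\label{IIrho}\\
p&=&p_c-p_1s-p_2s^2,\label{IIp}\\
E^2&=&2s\left[\rho_1-(1-4\delta)(5-s)\right],\label{IIE}
\end{eqnarray}
where
\begin{eqnarray}
&&\rho_c=21-\frac3{N^2},\qquad
\rho_1=\frac{N^2-N+9}{2}+\frac1{2N}-\frac{23}{N^2},\nonumber\\
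&&p_c=2g-m=2N-11+\frac1{N^2},\label{coef}\\
&&p_1=\frac{9N-N^2-17}{2}-\frac5{2N}+\frac{11}{N^2},\qquad
p_2=\frac{4(N-2)}{N^2}.\nonumber
\end{eqnarray}
It obeys (\ref{eos}) with
\begin{equation}
\gamma=-\frac{p_2}{\rho_1^2},\qquad
\alpha=\frac{p_1}{\rho_1}+\frac{2p_2\rho_c}{\rho_1^2},\qquad
\beta=\frac{p_1\rho_c}{\rho_1}+\frac{p_2\rho_c^2}{\rho_1^2}-p_c .
\end{equation}
Class II consists of these solutions with
\begin{equation}
N_0<N<N_1,\qquad N_0\approx5.483,\quad N_1\approx5.733 .\label{IIrange}
\end{equation}
Here $N_0$ and $N_1$ are the roots in $[5.48,5.74]$ of $2N^3-11N^2+1$ and
$N^4-N^3-27N^2+N-10$ respectively. These polynomials are $N^2p$ at $s=0$ and
$4N^2p$ at $s=\frac12$.

\subsection{Arbitrary coefficients}

With the scale $C$ restored, each class has two parameters, so $\alpha$,
$\beta$ and $\gamma$ obey one relation. For other coefficients a simple
approximation argument makes the anisotropy of an elementary solution as small
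as desired.

Consider any acceptable perfect fluid star obeying (\ref{eos}), with $E^2/x>0$
on $[0,R^2]$. It need not be known in closed form. By (\ref{e1}),
\begin{equation}
Z(x)=1-x\int_0^1\xi^2\left(\rho+\tfrac12E^2\right)(x\xi^2)\,d\xi .\label{Zint}
\end{equation}
Approximate $\rho$ and $E^2/x$ in $C^1[0,R^2]$ by polynomials, keeping
$\rho_c$, $\rho_R$, $E^2_R$ and $Z_R$ fixed. This is possible because these
are finitely many continuous linear constraints. Define $Z$ by (\ref{Zint}),
$p_r$ by (\ref{eos}), $y$ by (\ref{w}) and $p_t$ by (\ref{e3}). Then $Z$ is a
polynomial and $\dot y/y=(w+2\dot Z)/(4Z)$ is rational, so $y$ is elementary.
The first bracket in (\ref{delta}) equals
$-(2+x\,d/dx)(\rho+\frac12E^2)$. Hence $\Delta$ depends continuously on the
$C^1$ data and tends to zero uniformly. The mass and charge are fixed by $R$,
$Z_R$ and $E_R^2$. Thus \emph{for any $\alpha,\beta,\gamma$, such a star is a
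limit of elementary exact solutions with the same equation of state, central
density, radius, mass and charge, and with $\Delta\to0$.}

\section{Known potentials}\label{known}

We now ask which of the familiar potentials admit a perfect fluid obeying
(\ref{eos}). We assume that
\begin{equation}
Z=\frac{\mbox{polynomial in $x$ of degree at most }24}{(1+ax)^2},
\qquad Z(0)=1,\label{ansatz}
\end{equation}
where $a$ is real and common factors are allowed. We let $E^2$ be any rational
function of $x$ which is finite at $x=0$, and we suppose that $\rho$ is not
constant. This covers the choice $Z=(1+bx)/(1+ax)$ of \cite{fs,mmt}, and so
the Vaidya-Tikekar and Finch-Skea potentials used in \cite{thiru,sr}. It also
covers the radial potentials of Tolman's fourth and seventh solutions.

\subsection{Poles of the density}

By (\ref{e1}) the density is rational, so $\Delta=0$ is an identity for
complex $x$. Call the first three terms in (\ref{delta}) $T_1$, $T_2$ and
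$T_3$.

Let $Z$ behave as a nonzero multiple of $(x-x_0)^{-l}$ at $x_0\neq0$, where
$l$ is an integer. Suppose that $\rho$ has a pole of order $h\geq1$ there.
Since $\gamma\neq0$, $w$ has a pole of order $2h$. The term $T_1$ has a pole
of order $l+2$ if $l\geq1$ and is regular otherwise. The order of $T_2$ is at
most $2h+1$, and that of $T_3$ is $4h-l$. Unless $l=2h-1$, either $T_1$ or
$T_3$ is more singular than all other terms. If instead $\rho$ is regular and
$l\geq1$, nothing cancels $T_1$. Thus $Z$ and $\rho$ have the same finite
poles, with $l=2h-1$.

At infinity let $Z\sim Z_0x^d$. For $d\geq1$ we have
$T_1\sim(2d+1)(d+1)Z_0x^{d-1}$, and otherwise $T_1$ is bounded. If $\rho$
grows like $x^h$ with $h\geq1$, the same comparison gives $d=2h+1$. Writing
$w\sim WZ_0x^{d-1}$, the leading terms cancel only if
\[
W^2+(6d-4)W+4(2d+1)(d+1)=0 .
\]
The discriminant is $4d(d-24)$. As $W$ is real and $d$ is odd, this requires
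$d\geq25$, which (\ref{ansatz}) excludes. So $\rho$ is bounded at infinity.
Then $d\leq1$, since otherwise $T_1$ would be the only unbounded term.

The nonconstant function $\rho$ must therefore have a finite pole. Hence
$a\neq0$, and $Z$ and $\rho$ both have a simple pole at the zero of
$\tau=1+ax$. It follows that
\begin{equation}
Z=\frac{P(\tau)}{P(1)\,\tau},\qquad P(\tau)=1+\kappa\tau+\eta\tau^2,\qquad
P(1)\neq0,\label{ZP}
\end{equation}
and that $\rho$ is linear in $1/\tau$.

\subsection{Isotropic solutions}

Put $U=d\ln y^2/d\tau$ and $K=a/P(1)$. Equations (\ref{w}) and (\ref{p})
become
\begin{eqnarray}
w/a&=&2(ZU-Z_\tau),\label{wU}\\
2p/a&=&(\tau-1)\left[Z(2U_\tau+U^2)+UZ_\tau\right]+4ZU+Z_\tau
+\frac{Z-1}{\tau-1}.\label{pU}
\end{eqnarray}
Both $w$ and $p$ are quadratic in $1/\tau$. By (\ref{wU}), $\tau PU$ is a
polynomial of degree at most two. If $\eta=0$ then $Z$ is bounded at infinity,
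and $\Delta=0$ forces $w\to0$ there. The degree of $\tau PU$ is then at most
one. So $U$ vanishes at infinity unless $P=1$, in which case it tends to a
constant.

The pressure is regular at the zeros of $P$. At a simple zero where $U$ has
residue $e$, the bracket in (\ref{pU}) has a pole with coefficient
proportional to $e(e-1)$. Hence $e=0$ or $e=1$. At a double zero the pressure
is regular exactly when $U$ has at most a simple pole, and the residue is
free.

Near $\tau=0$ write $U=j/\tau+U_0+O(\tau)$. The term in $\tau^{-3}$ in
(\ref{pU}) is proportional to $j(j-3)$, so $j=0$ or $j=3$. The coefficient of
$\tau^{-2}$ is $2K(j+1)$ in $w$, and
\[
\tfrac12K\left[4j-1-(2j-1)U_0-j(j-2)\kappa\right]
\]
in $p$. These must agree. Therefore
\begin{equation}
j=0,\quad U_0=5,\qquad\mbox{or}\qquad j=3,\quad 5U_0+3\kappa+5=0 .
\label{cond}
\end{equation}

If $P$ is not a square, $y^2$ is a constant multiple of $\tau^j$ times none,
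one or both of the linear factors of $P$. The choice $j=0$ with no factor
contradicts (\ref{cond}). If $P=(1+\mu\tau)^2$, with $\mu=0$ allowed, then
$U=j/\tau+U_0/(1+\mu\tau)$. This leaves the seven families of
Table~\ref{tab}.

\begin{table}[ht]
\caption{The isotropic solutions with the potential (\ref{ansatz}). The
parameter $\eta$ or $\mu$ is free, and $y^2$ is given up to a constant factor.
In cases 3 and 7 the value $\mu=0$ is understood as a limit.}
\label{tab}
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cllll}
\hline
 & $P(\tau)$ & $y^2$ & $D$ & $p_c/K$\\
\hline
1 & $(1+5\tau)(1+\mu\tau)$ & $1+5\tau$ & $0$ & $9+15\mu$\\
2 & $1+5\tau+\eta\tau^2$ & $P$ & $\eta$ & $9+5\eta$\\
3 & $(1+\mu\tau)^2$ & $|1+\mu\tau|^{5/\mu}$ & $\frac52(5-\mu)$
  & $(1+\mu)(9+\mu)$\\
4 & $1-\frac53\tau+\eta\tau^2$ & $\tau^3$ & $3\eta$ & $7\eta-5$\\
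5 & $(1+\mu\tau)(1-\frac{5+8\mu}{3}\tau)$ & $\tau^3(1+\mu\tau)$
  & $-2\mu(5+8\mu)$ & $-(1+3\mu)(5+8\mu)$\\
6 & $1-\frac58\tau+\eta\tau^2$ & $\tau^3P$ & $10\eta$ & $11\eta$\\
7 & $(1+\mu\tau)^2$ & $\tau^3|1+\mu\tau|^{-\frac1\mu-\frac65}$
  & $\frac{(9\mu-5)(4\mu-5)}{50}$ & $\frac{(1+\mu)(15+23\mu)}{5}$\\
\hline
\end{tabular}
\end{table}

Conversely, in each of these families $w$ and $p$ are bounded at infinity.
Their only pole is a double pole at $\tau=0$, with equal leading coefficients.
They are therefore determined by their values at $\tau=1$ and $\tau=\infty$.
Put
\[
s=1-\frac1\tau,\qquad n=\lim_{\tau\to\infty}\tau U,\qquad
D=\tfrac12\eta n(n-1).
\]
Then (\ref{wU}), (\ref{pU}) and (\ref{e1}) give
\begin{eqnarray}
\rho&=&K\left[3(1-\eta)-(D+3)s\right],\label{grho}\\
p&=&p_c(1-s)+\tfrac12K\eta(n+1)(n+2)s-2K(j+1)s(1-s),\label{gp}\\
E^2&=&2Ks(D-2+2s),\label{gE}
\end{eqnarray}
with $p_c=K[2P(1)U(1)-1+\eta]$. An equation of state (\ref{eos}) holds
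whenever $D\neq-3$.

\subsection{Acceptable members}

Inside a star $\tau>0$, so $Ks=a^2x/(P(1)\tau)$ has the sign of $P(1)$. The
conditions $E^2\geq0$ and $\dot\rho<0$ near the centre require
\begin{equation}
P(1)(D-2)\geq0,\qquad P(1)(D+3)>0 .\label{nec}
\end{equation}
We also need $0<p_c/\rho_c<1$, where $\rho_c=3K(1-\eta)$. We take the cases in
turn.
\begin{enumerate}
\item Here $D=0$, which is incompatible with (\ref{nec}).
\item Positivity of $p_c/\rho_c$ gives $-\frac95<\eta<1$. Then $P(1)>0$ and
$D<2$, contrary to (\ref{nec}).
\item The condition $0<p_c/\rho_c<1$ gives $-9<\mu<-\frac32$. Then
(\ref{grho}) and (\ref{gp}) give $v_c^2=(5\mu-3)/(31-5\mu)<0$.
\item Positivity of $p_c$ and $\rho_c$ gives $\frac57<\eta<1$ and $a>0$.
Rescaling to $a=1$ and putting $k=1/(3\eta-2)$, we obtain (\ref{I}) with
$1<k<7$. A surface with $v^2>0$ is a simple zero of (\ref{Ip}). This requires
$35k^2-230k+3>0$, that is, $k>k_*$.
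\item Here $3(1-\eta)=3+5\mu+8\mu^2>0$, so we need
$-\frac58<\mu<-\frac13$. Then $P(1)=-\frac23(1+\mu)(1+4\mu)>0$ and
$D\leq\frac{25}{16}$, contrary to (\ref{nec}).
\item We need $0<\eta<1$ and $K>0$, so that $a>0$ and $s\geq0$. By
(\ref{nec}), $\eta\geq\frac15$. Then
\[
p/K=11\eta+(10\eta-8)s+8s^2\geq\tfrac{11}5-6s+8s^2>0,
\]
and there is no surface.
\item We need $-\frac{15}{23}<\mu<1$. The convex function $D$ takes the values
$\frac{875}{529}$ and $-\frac2{25}$ at the ends of this interval. So $D<2$
while $P(1)>0$, contrary to (\ref{nec}).
\end{enumerate}

We conclude that \emph{the perfect fluid solutions of (\ref{eos}) with the
potential (\ref{ansatz}), rational $E^2$ and nonconstant density are those of
Table~\ref{tab}, and every acceptable one belongs to Class I.} The potential
of Feroze and Siddiqui and of Maharaj and Mafa Takisa has $\eta=0$. No
rational choice of $E^2$ can make their models with $\gamma\neq0$ both
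isotropic and acceptable. Class II lies outside this classification, since its
potential $Z$ is algebraic but not rational in $x$.

\section{Physical analysis}\label{phys}

\subsection{Acceptability}

In Class I, (\ref{Irange}) ensures that $p_c>0$ and that (\ref{Ip}) has two
distinct positive zeros. The smaller one satisfies
\[
s_R<\frac{k-1}{16k}<\frac3{56}.
\]
Since $6.5<k<7$, on $0\leq s\leq s_R$ we have
\begin{equation}
Z\geq1-ks>\tfrac58,\qquad 11<\rho\leq w<18,\qquad 0\leq p\leq p_c<\tfrac12,
\label{Ibounds}
\end{equation}
and
\begin{equation}
0<v^2=\frac{k-1-16ks}{5k+1}<\frac16 .\label{Iv}
\end{equation}
The density, pressure and sound speed all decrease outwards.

For Class II, differentiation of (\ref{coef}) shows that on
$5.48\leq N\leq5.74$ the coefficients $p_c$ and $\rho_1$ increase with $N$,
while $p_1$ and $p_2$ decrease. Their rounded values at three points are
\[
\begin{array}{c|cccc}
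N&p_c&p_1&p_2&\rho_1\\ \hline
5.48&\;-0.007\;&\;1.055\;&\;0.464\;&\;16.10\\
5.60&0.232&0.924&0.459&\;16.74\\
5.74&0.510&0.755&0.454&\;17.49
\end{array}
\]
At fixed $s\geq0$ the pressure increases with $N$. Its positive zero $s_R$
therefore increases continuously from $0$ to $\frac12$ as $N$ runs from $N_0$
to $N_1$. Inside the star $\zeta<\frac13$, so $Z>0$ and $\zeta$ is an analytic
function of $x$. Since $\rho_c>20.9$, the values above give
\[
\rho>12,\qquad 0\leq p<0.52,\qquad 0.04<v^2=\frac{p_1+2p_2s}{\rho_1}<0.1 .
\]

In both classes $E^2$ increases outwards, and $E=rf(x)$ with $f$ positive and
analytic. By (\ref{e4}) the charge density $\sigma=\sqrt Z(3f+2x\dot f)$ is
positive and analytic in $r^2$, including at the centre. Hence \emph{all
solutions of Classes I and II are acceptable.}

\subsection{Matching and compactness}

The exterior is the Reissner-Nordstr\"om spacetime, with
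$e^{2\nu}=e^{-2\lambda}=1-2M/r+Q^2/r^2$. Continuity of the metric and of the
electric field fixes $A^2=Z_R/y_R^2$, $Q^2=\frac12R^4E_R^2$ and $M$. Setting
$p=0$ in (\ref{e2}), we find
\begin{equation}
\frac MR=1-Z_RV_R,\qquad \frac{M^2-Q^2}{R^2}=Z_RF_R .\label{match}
\end{equation}
The exterior value of $r\nu'$ at $R$ is then $V_R-1$, so there is no surface
layer.

Equation (\ref{p}) can be written as $d(xy^2F)=2px\,d(xy^2)$. Since $xy^2$
increases, this gives
\begin{equation}
0<F\leq2p_cx\qquad(0<r\leq R).\label{Fbound}
\end{equation}
Thus $|Q|<M<R$. Together with $Z_R>0$, this places the surface outside the
outer horizon radius.

In Class I the ratio $M/R$ tends to $0$ as $k\to7$ and to about $0.134$ as
$k\to k_*$. In Class II,
\begin{equation}
\frac MR=1-(1-3\zeta_R)(1-m\zeta_R)(1+g\zeta_R),\label{comp}
\end{equation}
and $\zeta_R$ runs through $(0,\frac13)$. So \emph{Class II attains every
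compactness $0<M/R<1$.} As $N\to N_1$ we have $|Q|/M\to1$, while the density
and pressure stay bounded. This is a quasiblack hole limit of the kind studied
in \cite{lz}.

\subsection{Radial stability}

We let the perturbed fluid obey the same equation of state, and let each fluid
element keep its charge. For a radial displacement
$r^{-2}e^{\nu}u(r)e^{i\omega t}$, the pulsation equation of Brillante and
Mishustin \cite{bm}, as stated in Eqs.~(10) and (12) of \cite{bgm}, reads in
our units
\begin{equation}
\left(\frac{G\Pi}{r^2}u'\right)'-\frac{GS}{r^2}u
+\omega^2\frac{e^{3\lambda+\nu}w}{r^2}u=0,\label{puls}
\end{equation}
where
\[
G=e^{\lambda+3\nu},\qquad \Pi=wv^2,\qquad
S=\frac{4p'}{r}+w\left[\frac{p+\frac12E^2}{Z}-\nu'^2\right].
\]
The boundary conditions are $u=O(r^3)$ at the centre and $u'(R)=0$. The latter
says that the pressure vanishes on the displaced surface. Using (\ref{e2}) we
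can write
\begin{equation}
S=8\dot p+\frac wZ\left(2p-\frac Fx\right).\label{S}
\end{equation}
The lowest eigenvalue $\omega_0^2$ is the minimum of
\begin{equation}
I[u]=\int_0^R\frac{G}{r^2}\left(\Pi u'^2+Su^2\right)dr
\end{equation}
over functions with $u(0)=0$ and $\int_0^Re^{3\lambda+\nu}wr^{-2}u^2dr=1$. The
star is radially stable if $\omega_0^2>0$. The sign does not depend on $A$, so
we set $A=1$.

\paragraph{Class I.}
Put $u=r^3\phi$. Integration by parts gives Jacobi's identity
\[
I[u]=\int_0^RG\Pi r^4\phi'^2dr+3\left[G\Pi r^3\phi^2\right]_{r=R}
+\int_0^RGJr^4\phi^2dr,
\]
where $J=S-6\dot\Pi-6\Pi\dot G/G$. It suffices to show that $J>0$. We have
\[
\frac{\dot G}{G}=\frac{w}{4Z}+3(1-s),\qquad
\dot\Pi=(1+v^2)\dot p-\frac{16k(1-s)^2}{5k+1}\,w ,
\]
and so
\[
\frac Jw=\frac{96k(1-s)^2}{5k+1}+(2-6v^2)\frac{\dot p}{w}
-6v^2\left[\frac{w}{4Z}+3(1-s)\right]+\frac{2p-F/x}{Z}.
\]
We bound the four terms with (\ref{Ibounds}), (\ref{Iv}), (\ref{Fbound}) and
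$-18<\dot p<0$. This gives
\[
J/w>16.5-3.3-10.2-1.6>0 .
\]
Hence \emph{every star of Class I is radially stable.}

\paragraph{Class II.}
Let $S_-=\max(-S,0)$ and $L(r)=\int_0^r\bar r^2(G\Pi)^{-1}d\bar r$. By the
Cauchy-Schwarz inequality, $u(r)^2\leq L(r)\int_0^RG\Pi r^{-2}u'^2dr$.
Therefore
\begin{equation}
I[u]\geq(1-T)\int_0^R\frac{G\Pi}{r^2}u'^2dr,\qquad
T=\int_0^R\frac{GS_-L}{r^2}\,dr .\label{T}
\end{equation}
We show that $T<1$ when $s_R\leq\frac15$, that is, when $\zeta_R\leq\frac16$.

For $N=5.6$ the pressure is still positive at $s=\frac15$. So the stars in
question have $5.48<N<5.6$, and
\[
g<0.6,\quad 0.92<p_1<1.06,\quad 0.9<2p_2<1,\quad \rho_1<16.8,\quad w<21.2 .
\]
In particular, on $0\leq s\leq s_R$,
\[
\Pi\geq\rho v^2>\frac{(20.9-16.8s)(0.92+0.9s)}{16.8}>1 .
\]

The function $(1-\zeta)^3(1-3\zeta)^2$ is convex on $[0,\frac16]$. It does not
exceed $1-\frac{13}3\zeta$ at either end, and hence nowhere on this interval.
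Since $y^{-3}\leq(1-\zeta)^5$ and $dr=(1-3\zeta)dz$,
\begin{eqnarray*}
L&\leq&\int_0^z z^2(1-\zeta)^7(1-3\zeta)^2dz\\
&\leq&\int_0^z z^2(1-\zeta)^4\left(1-\tfrac{13}3\zeta\right)dz
=\tfrac13z^3(1-\zeta)^5 .
\end{eqnarray*}
Also $G\,dr=y^3(1-m\zeta)^{-1/2}dz\leq(1-\zeta)^{-6}dz$ and
$d\zeta=(1-\zeta)^2ds$. Thus
\begin{equation}
T\leq\frac16\int_0^{s_R}(1+s)S_-\,ds .\label{T2}
\end{equation}

It remains to bound $S_-$. We have
\[
\dot s=\frac{(1+s)^4}{1-2s},\qquad \frac1Z\leq\frac{(1+s)^3}{(1-2s)^2}.
\]
Inside the star $p_c\geq p_1s$, so (\ref{p}) and (\ref{Fdot}) give
\[
\frac Fx-2p=(3gm-p_c)s-p_c\leq(g+1-p_1)s\leq0.7s .
\]
Substituting in (\ref{S}) we obtain
\[
(1+s)S_-\leq B(s)=\frac{8.5(1+s)^6}{1-2s}+\frac{15s(1+s)^4}{(1-2s)^2}.
\]
The Taylor coefficients of $B$ are positive, so $B$ is convex and the
trapezoidal rule overestimates its integral. With $B(0)=8.5$, $B(0.1)<22.3$
and $B(0.2)<59.6$, (\ref{T2}) yields
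\[
T<\frac{8.5+44.6+59.6}{120}<0.94 .
\]
So all stars with $s_R\leq\frac15$ are radially stable. At
$\zeta_R=\frac16$, (\ref{comp}) with $m>0.96$ and $g<0.6$ gives
$M/R>1-\frac12(0.84)(1.1)=0.538$. By continuity, \emph{Class II contains a
radially stable star for every compactness $0<M/R\leq0.538$.} This range
extends beyond the Buchdahl value $\frac49$ for neutral fluids, and includes
stars with $R<2M$.

Stability does not persist up to $M/R=1$. Take a fixed smooth trial function
with $u=z^3$ near the centre and $u=1$ for $z\geq\frac12$, and let
$N\to N_1$. The contribution of $z\leq\frac12$ to $I[u]$ stays bounded. On the
rest of the star $u'=0$ and $\dot p<0$. By (\ref{Fdot}), $2p-F/x$ equals
$\frac32(2g-m-gm)$ at $s=\frac12$, which is negative because $g<0.74$ and
$m>0.96$. Since $Z\leq(1-3z^2)^2$ and $z_R^2\to\frac13$, (\ref{S}) gives
$I[u]\to-\infty$. Stars sufficiently close to the quasiblack hole limit are
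therefore unstable, as Anninos and Rothman \cite{ar} found numerically for
other charged spheres. We have not located the transition.

\medskip
In summary, a quadratic equation of state does not force an exact charged
model to be anisotropic. The metrics (\ref{I}) and (\ref{II}) describe
acceptable perfect fluid stars with $\gamma>0$ and $\gamma<0$ respectively,
and they are radially stable in the ranges given above. The coefficients of
the equation of state vary along each class and obey one relation. The charge
is dynamically significant, so these are models of charged matter and not of
observed neutron stars. Exact isotropic stars for unrestricted
$\alpha,\beta,\gamma$, and stability under nonradial perturbations, remain
open.

\end{document}
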